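\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The least genus of a correspondence]{The least genus of a correspondence between very general curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for all $g_1,g_2\geq 2$, the least genus of a curve which dominates two very general complex curves of genera $g_1$ and $g_2$. This is the joint covering genus of Lazarsfeld and Martin. We also determine the least genus of a curve with two distinct maps onto one very general curve.
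\end{abstract}

\maketitle

\section{Introduction}

Let $X_1$ and $X_2$ be smooth connected projective curves over $\C$, of genera $g_1,g_2\geq 2$. Their \emph{joint covering genus} is the least genus of a smooth connected projective curve with non-constant maps to both of them. We call the pair \emph{very general} if its point in $M_{g_1}\times M_{g_2}$ lies on no proper closed subvariety defined over $\overline{\Q}$, and we use the same term for a single curve. In this case $X_i$ has gonality
\[
k_i=\lfloor (g_i+3)/2\rfloor ,
\]
and we call a map $X_i\to\PP^1$ of degree $k_i$ a \emph{gonal map}.

Lazarsfeld and Martin \cite{LM1} introduced the joint covering genus as a measure of how far two varieties are from being birational. For a very general pair of curves they show that the product of the two degrees of a correspondence is at least $k_1k_2$, and that the joint covering genus grows quadratically when $g_1=g_2=g$. The Riemann--Hurwitz formula bounds it from below by about $\frac12g^2$, and the fibre product of two gonal maps bounds it from above by about $\frac54g^2$. In \cite{LM2} they find the least product of the degrees for the correspondences of a very general curve with itself.

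The degrees alone do not decide the question of the genus, because a very singular correspondence of large degree could have smaller geometric genus than the fibre product. As far as we know, even the leading coefficient had not been determined. In this work we compute the exact value in all genera.

\begin{The}\label{pair}
Let $(X_1,X_2)$ be a very general pair of curves of genera $g_1,g_2\geq2$. Their joint covering genus is
\[
k_1g_2+k_2g_1+(k_1-1)(k_2-1)-\delta,
\]
where
\[
\delta=\begin{cases}
3&\text{if $g_1$ and $g_2$ are even,}\\
4&\text{if exactly one of them is odd,}\\
5&\text{if both are odd and one of them is $3$,}\\
6&\text{if both are odd and at least $5$.}
\end{cases}
\]
If $\delta\neq5$, every curve which attains the minimum is the normalization of the fibre product of two gonal maps.
\end{The}

\begin{The}\label{self}
Let $X$ be a very general curve of genus $g\geq3$ and gonality $k$. The least genus of a curve with two distinct non-constant maps to $X$ is
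\[
(2k-3)g+(k-2)^2-\delta',
\]
where $\delta'=0$ if $g$ is even, $\delta'=1$ if $g=3$, and $\delta'=2$ if $g\geq5$ is odd. If $g\geq4$, every curve which attains the minimum is the normalization of the curve residual to the diagonal in $X\times_{\PP^1}X$, for some gonal map $X\to\PP^1$.
\end{The}

\begin{Rmk}
For $g_1=g_2=g$ the number in Theorem \ref{pair} is $\frac54g^2+2g-3$ if $g$ is even, and $\frac14(5g^2+14g-23)$ if $g\geq5$ is odd. Thus the leading coefficient is $\frac54$.
\end{Rmk}

The main step is Proposition \ref{key}, a lower bound for the geometric genus of a correspondence with arbitrary singularities. We use it in Section 3 to prove the lower bounds and the descriptions of the minimal curves. The examples of Section 4 show that the bounds are attained.

\section{Correspondences and pencils}

We begin with some facts about very general curves. Any two very general curves, or pairs, of the same genera are conjugate under $\Aut(\C)$. So they have every algebraic property which holds outside a countable union of proper subvarieties of the moduli space. In particular $\End(JX)=\mathbb Z$ (see \cite{Ko}) and $\Hom(JX_1,JX_2)=0$. By the Brill--Noether theorem (\cite{ACGH}, Chapter V), a very general curve of genus $g$ has a linear series of degree $m$ and dimension $r$ only if
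\begin{equation}\label{BN}
m\geq r+\frac{r}{r+1}\,g .
\end{equation}
We shall also use that a linear series of dimension $r$ has vanishing orders $0,1,\dots,r$ at a general point.

We treat two situations together:
\begin{itemize}
\item[(I)] $(X_1,X_2)$ is a very general pair, with $g_1,g_2\geq2$;
\item[(II)] $X_1=X_2=X$ is a very general curve of genus $g\geq3$.
\end{itemize}
A \emph{correspondence} will be an integral curve $\Gamma\subset X_1\times X_2$ which dominates both factors and which, in (II), is not the diagonal $\Delta$. We denote by $Y$ its normalization, by $g_Y$ the genus of $Y$, and by $f_i:Y\to X_i$ the projections, of degrees $d_i$. A curve as in Theorem \ref{pair} or \ref{self} maps onto such a $Y$. Since $g_Y\geq2$, its genus exceeds $g_Y$ unless this map is an isomorphism. It is therefore enough to study $g_Y$.

By the description of correspondences as homomorphisms of Jacobians (\cite{BL}, Theorem 11.5.1), there are line bundles $L_i$ on $X_i$ and an integer $v$, the \emph{valence} of $\Gamma$, such that
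\[
\OO(\Gamma+v\Delta)=L_1\boxtimes L_2 .
\]
In (I) we put $v=0$ and omit the terms which contain it. Restricting to the fibres gives
\begin{equation}\label{valence}
f_{2*}f_1^*x\in|L_2(-vx)|,\qquad f_{1*}f_2^*x\in|L_1(-vx)|,
\end{equation}
so that $\deg L_2=d_1+v$ and $\deg L_1=d_2+v$. In (II) the correspondence has finitely many fixed points. Hence a general $x$ does not belong to the divisors \eqref{valence}.

\begin{Lem}\label{pole}
Let $M$ be a line bundle on a curve $X$ of genus $g$ and let $m\geq1$. Suppose that, for general $x\in X$, some divisor in $|M(mx)|$ does not contain $x$. Then $\deg M+m\geq g$.
\end{Lem}

\begin{proof}
Put $A=K_X\otimes M^{-1}$. By Riemann--Roch, the hypothesis says that
\[
h^0(A(-mx))=h^0(A(-(m-1)x)).
\]
For general $x$ we have $h^0(A(-jx))=\max(h^0(A)-j,0)$. Therefore
\[
m-1\geq h^0(A)\geq g-1-\deg M. \qedhere
\]
\end{proof}

The next proposition combines the classical theory of valence with \eqref{BN}. Arguments of this kind give the bounds on the degrees in \cite{LM1,LM2}.

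\begin{Pro}\label{cases}
Every correspondence $\Gamma$ satisfies one of the following.

a) $\Gamma$ is the fibre product of two maps $\varphi_i:X_i\to\PP^1$, with $\deg\varphi_1=d_2$ and $\deg\varphi_2=d_1$.

b) We are in (II), and $\Gamma+\Delta$ is the fibre product of a map $\varphi:X\to\PP^1$ with itself. Then $d_1=d_2=\deg\varphi-1$.

c) In (I), $d_1\geq\frac23g_2+2$ and $d_2\geq\frac23g_1+2$. In (II), $d_1,d_2\geq\frac23g$.
\end{Pro}

\begin{proof}
If $v<0$, then \eqref{valence} and Lemma \ref{pole} give $d_1,d_2\geq g$, and c) holds.

Let $v\geq0$. Write the equation of $\Gamma+v\Delta$ as $\sigma=\sum_{j=0}^r s_j\otimes t_j$, where the $s_j\in H^0(L_1)$ are linearly independent and so are the $t_j\in H^0(L_2)$. The divisor of $\sigma$ contains no fibre of a projection. So the two linear series have no base points, and $r\geq1$. In (II) the section $\sigma(x,\cdot)$ vanishes to order exactly $v$ at a general point $x$, whence $v\leq r$.

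If $r\geq2$, then c) follows from \eqref{BN} applied to the two series. If $r=1$, then $\sigma=0$ is the fibre product of $\varphi_1=s_0/s_1$ and $\varphi_2=-t_1/t_0$. This gives a) for $v=0$ and b) for $v=1$.
\end{proof}

For a map $\varphi:X\to\PP^1$ of degree $e$ from a curve of genus $g$, put
\[
w=2e-g-2,\qquad \alpha_t=e-\#\varphi^{-1}(t)\quad(t\in\PP^1),
\]
and let $B=\{t:\alpha_t>0\}$ be the branch locus. The Riemann--Hurwitz formula reads $\sum_t\alpha_t=3g+w$. For two maps $\varphi_1,\varphi_2$ we write $e_i,w_i,B_i$, and we keep $\alpha_t$ for $\varphi_1$ and use $\beta_t$ for $\varphi_2$. Let $\rho\in\{0,1\}$ be the residue of $g$ modulo $2$, and define $\rho_i$ in the same way. On a very general curve $w\geq\rho$, with equality exactly for the gonal maps.

\begin{Lem}\label{branch}
If $X$ is very general, then
\[
\sum_{t\in B}(\alpha_t-1)\leq w,\qquad \sum_t\alpha_t(\alpha_t-1)\leq w(w+1).
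\]
If $(X_1,X_2)$ is a very general pair, then also
\[
\sum_{t\in B_1\cup B_2}(\alpha_t+\beta_t-1)\leq w_1+w_2+3 .
\]
\end{Lem}

\begin{proof}
This is Riemann's count of moduli. Move three branch points to $0,1,\infty$. The cover is then defined over the algebraic closure of the field generated over $\Q$ by the other branch points. Comparing transcendence degrees gives $\#B-3\geq3g-3$, which is the first inequality. The second follows from it, since $\alpha_t(\alpha_t-1)=(\alpha_t-1)^2+(\alpha_t-1)$. For a pair, the same argument gives $\#(B_1\cup B_2)-3\geq 3g_1+3g_2-6$.
\end{proof}

For a reduced curve $Z$, let $\delta(Z)$ be the sum of the $\delta$-invariants of its singular points. If $Z$ is irreducible, its geometric genus is $p_a(Z)-\delta(Z)$.

\begin{Lem}\label{sing}
The fibre product $Z$ of $\varphi_1$ and $\varphi_2$ satisfies
\[
p_a(Z)=e_1g_2+e_2g_1+(e_1-1)(e_2-1),\qquad \delta(Z)\leq\sum_t\alpha_t\beta_t .
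\]
If $\varphi_1=\varphi_2=\varphi$, then $Z'=Z-\Delta$ satisfies
\[
p_a(Z')=(2e-3)g+(e-2)^2,\qquad \delta(Z')\leq\sum_t\alpha_t(\alpha_t-1).
\]
\end{Lem}

\begin{proof}
The arithmetic genera follow from the adjunction formula, using $Z^2=2e_1e_2$ and $Z'\cdot\Delta=2e+2g-2$. At a point $(p,q)$ with ramification indices $a$ and $b$, the curve $Z$ has local equation $x^a=y^b$. Its $\delta$-invariant there is
\begin{equation}\label{local}
\tfrac12\big((a-1)(b-1)+\gcd(a,b)-1\big)\leq(a-1)(b-1).
\end{equation}
At a point $(p,p)$, the curve $Z'$ has $a-1$ smooth branches with distinct tangents. Its $\delta$-invariant there is $\binom{a-1}{2}\leq(a-1)^2-(a-1)$. Summing over the points above each $t$ gives the two inequalities.
\end{proof}

\section{The proof of the lower bounds}

A correspondence on very general curves deforms whenever the curves do. Clemens, Ein and Voisin \cite{Cl,Ein,Vo} used this principle to bound the genus of subvarieties of very general hypersurfaces. We apply it to Schiffer variations, and obtain sections of the normal line bundle with poles along fibres of the projections. Pushing their divisors forward gives the following inequalities.

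\begin{Pro}\label{key}
Let $\Gamma$ be a correspondence. In (I) we have
\begin{equation}\label{keyI}
2g_Y-2\geq d_1(2g_1-2)+d_2(2g_2-3)+g_2 .
\end{equation}
In (II) we have
\begin{equation}\label{keyII}
2g_Y-2\geq(d_1+d_2)(2g-3)+g .
\end{equation}
\end{Pro}

We first deduce the lower bounds, and the descriptions of the minimal curves, from this proposition.

\begin{proof}[Proof of the lower bound in Theorem \ref{pair}]
Assume $g_1\leq g_2$. With $e_i=(g_i+2+w_i)/2$, define
\[
G(w_1,w_2)=e_1g_2+e_2g_1+(e_1-1)(e_2-1)-(w_1+1)(w_2+1)-2 .
\]
Expanding, we find
\begin{align*}
G(w_1,w_2)&=\tfrac54g_1g_2+g_1+g_2-3+\tfrac34(w_1g_2+w_2g_1-w_1w_2)-w_1-w_2\\
&=c-\tfrac34\,u_1u_2,
\end{align*}
where $u_i=g_i-\frac43-w_i$ and $c$ depends only on $g_1$ and $g_2$. Put $G_0=G(\rho_1,\rho_2)$. The number in the theorem is $G_0$ if $\delta\neq5$, and it is $G_0+1$ if $\delta=5$. So we must prove that $g_Y\geq G_0$, that equality forces $\Gamma$ to be a fibre product of gonal maps, and that equality is impossible when $\delta=5$.

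\emph{Small degrees.} Suppose that $\Gamma$ is a fibre product with $e_1\leq g_1$ or $e_2\leq g_2$. By Lemmas \ref{sing} and \ref{branch},
\begin{equation}\label{drop}
\begin{aligned}
\delta(\Gamma)&\leq\sum_{t\in B_1\cap B_2}\big((\alpha_t+\beta_t-1)+(\alpha_t-1)(\beta_t-1)\big)\\
&\leq w_1+w_2+3+w_1w_2 .
\end{aligned}
\end{equation}
Hence $g_Y\geq G(w_1,w_2)$. We have $u_i\leq u_i^0:=g_i-\frac43-\rho_i$, and both $u_i^0$ are positive. If $e_i\leq g_i$ then $u_i>0$, so at least one $u_i$ is positive. It follows that $u_1u_2\leq u_1^0u_2^0$, with equality only if both maps are gonal. This proves the first two assertions in this case.

Suppose that $g_1=3$, that $g_2$ is odd and that $g_Y=G_0$. Then $w_1=w_2=1$ and equality holds throughout \eqref{drop}. So there is a point $t$ with $\alpha_t=\beta_t=2$ whose fibre contributes $4$ to $\delta(\Gamma)$. But $e_1=3$, so $\varphi_1^{-1}(t)$ is a single point of index $3$. By \eqref{local} the contribution is then $2$ or $3$, a contradiction.

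\emph{Large degrees.} We show that $g_Y>G_0$ in all the remaining cases. Either c) of Proposition \ref{cases} holds, or $d_1\geq g_2+1$ and $d_2\geq g_1+1$.

Let $g_1\geq3$. Then $d_1\geq\frac23g_2+2$ and $d_2\geq\frac23g_1+2$ in both cases, and \eqref{keyI} gives
\[
2g_Y-2\geq\tfrac83g_1g_2+2g_1+\tfrac{11}{3}g_2-10 .
\]
Since $g_i-\frac73>0$, we also have
\[
2G_0-2\leq2G(1,1)-2=\tfrac52g_1g_2+\tfrac72(g_1+g_2)-\tfrac{27}{2}.
\]
Therefore
\[
12(g_Y-G_0)\geq g_1g_2-9g_1+g_2+21\geq(g_1-4)^2+5>0 .
\]

Let $g_1=2$. Then $d_2\geq3$ and $d_1\geq3+\rho_2$, and \eqref{keyI} gives
\[
2g_Y-2\geq7g_2-3+2\rho_2>7g_2-4+\rho_2=2G_0-2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{self}]
With $e=(g+2+w)/2$, define
\begin{align*}
H(w)&=(2e-3)g+(e-2)^2-w(w+1)\\
&=\tfrac54g^2-2g+1+w\big(\tfrac32g-2-\tfrac34w\big).
\end{align*}
The number in the theorem is $H(\rho)$ if $g\geq4$, and it is $H(1)+1=9$ if $g=3$. Put $n=\lceil2g/3\rceil$, so that $n\leq(2g+2)/3$.

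\emph{Large degrees.} Suppose that $d_1+d_2\geq2n$. By \eqref{keyII},
\[
2g_Y-2\geq2n(2g-3)+g\geq\tfrac83g^2-3g .
\]
The last number exceeds $2H(0)-2=\frac52g^2-4g$. For $g=3$ and for $g\geq9$ it also exceeds $2H(1)-2=\frac52g^2-g-\frac{11}2$, since the difference is $\frac16(g^2-12g+33)$. For $g=5$ and $g=7$ the middle term equals $61$ and $117$, while $2H(1)-2$ equals $52$ and $110$. Thus $g_Y>H(\rho)$.

If $g=3$, Proposition \ref{cases} gives $d_i\geq2=n$ for every correspondence, and we are done. From now on let $g\geq4$.

\emph{Small degrees.} Suppose that $d_1+d_2\leq2n-1$. Then a) or b) of Proposition \ref{cases} holds.

In case b), Lemmas \ref{sing} and \ref{branch} give $g_Y\geq H(w)$. Here $e\leq n$, so $\rho\leq w\leq(g-2)/3$. The function $H$ is strictly increasing for $w\leq g-\frac43$. Hence $g_Y\geq H(\rho)$, with equality only if $\varphi$ is gonal.

In case a), put $W=w_1+w_2$. Then $2\rho\leq W\leq(2g-10)/3$. By Lemma \ref{branch} we have $\sum\alpha_t^2\leq3g+2w_1+w_1^2$, and similarly for the $\beta_t$. Lemma \ref{sing} now gives
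\begin{gather*}
\delta(\Gamma)\leq\tfrac12\sum_t(\alpha_t^2+\beta_t^2)\leq3g+W+\tfrac12W^2,\\
p_a(\Gamma)\geq\tfrac54g^2+2g+\tfrac34gW .
\end{gather*}
Therefore
\[
g_Y\geq\tfrac54g^2-g+W\big(\tfrac34g-1-\tfrac12W\big)\geq\tfrac54g^2-g+\tfrac56\rho g>H(\rho).\qedhere
\]
\end{proof}

It remains to prove Proposition \ref{key}. Let $T_i$ be the tangent bundle of $X_i$, and regard $df_i$ as a section of $K_Y\otimes f_i^*T_i$. Consider the line bundle
\[
N=K_Y\otimes f_1^*T_1\otimes f_2^*T_2 ,
\]
which is the normal bundle when $(f_1,f_2)$ is an immersion. In every case
\begin{equation}\label{degN}
\deg N=2g_Y-2-d_1(2g_1-2)-d_2(2g_2-2).
\end{equation}

\begin{Lem}\label{deform}
Let $\xi_i\in H^1(X_i,T_i)$ for $i=1,2$. In (II), assume $\xi_1=\xi_2$. Then
\[
df_1\cdot f_2^*\xi_2-df_2\cdot f_1^*\xi_1=0\qquad\text{in }H^1(Y,N).
\]
\end{Lem}

\begin{proof}
A derivation $\partial$ of the field $\C$ defines a ring homomorphism
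\[
\C\to\C[\epsilon]/(\epsilon^2),\qquad c\mapsto c+\epsilon\,\partial c .
\]
Base change along it gives a first order deformation of the whole diagram $X_1\leftarrow Y\to X_2$. The Kodaira--Spencer classes of the three curves therefore satisfy
\[
df_i\cdot\kappa_Y(\partial)=f_i^*\kappa_{X_i}(\partial)\qquad\text{in }H^1(Y,f_i^*T_i).
\]
If $\xi_i=\kappa_{X_i}(\partial)$, both terms in the statement are equal to $df_1\cdot df_2\cdot\kappa_Y(\partial)$. So it is enough to find such a $\partial$.

In (I), choose a smooth irreducible affine variety $S$ over $\overline\Q$ which is \'etale over the moduli stack of pairs, and a point $s\in S(\C)$ with fibre $(X_1,X_2)$. The classes $(\xi_1,\xi_2)$ come from a tangent vector at $s$, that is, from a derivation $\OO(S)\to\C$ along the evaluation map $\OO(S)\to\C$. The evaluation map is injective because the pair is very general. Since we are in characteristic zero, the derivation extends to a derivation $\partial$ of $\C$, which has the required classes. In (II) we argue in the same way with the moduli stack of curves of genus $g$.
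\end{proof}

\begin{Lem}\label{section}
Let $x\in X_2$ be a general point. Put $D_x=f_2^*x$ in (I) and $D_x=f_1^*x+f_2^*x$ in (II). Then there is a divisor $E_x\in|N(D_x)|$ which is disjoint from $D_x$.
\end{Lem}

\begin{proof}
Since $x$ is general, $df_1$ and $df_2$ have no zeros on $D_x$, and $D_x$ is reduced. In (II) this uses that $x$ is not a fixed point of $\Gamma$.

Let $z$ be a local coordinate at $x$. Let $\xi\in H^1(X_2,T_2)$ be the Schiffer variation at $x$, that is, the coboundary of $z^{-1}\partial_z$ in the sequence
\[
0\to T_2\to T_2(x)\to T_2(x)|_x\to0 .
\]
Take $(\xi_1,\xi_2)=(0,\xi)$ in (I) and $(\xi_1,\xi_2)=(\xi,\xi)$ in (II). By functoriality, the class in Lemma \ref{deform} is the coboundary of a section $\tau$ of the last term of
\[
0\to N\to N(D_x)\to N(D_x)|_{D_x}\to0 .
\]
Explicitly, $\tau$ equals $df_1\cdot f_2^*(z^{-1}\partial_z)$ on $f_2^*x$ and, in (II), it equals $-df_2\cdot f_1^*(z^{-1}\partial_z)$ on $f_1^*x$. Thus $\tau$ is non-zero at every point of $D_x$. Its coboundary vanishes, so $\tau$ lifts to a global section of $N(D_x)$. We take for $E_x$ the divisor of this section.
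\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
In (I), the divisor $f_{2*}E_x$ belongs to $|\Nm_{f_2}(N)(d_2x)|$ and does not contain $x$. Lemma \ref{pole} gives $\deg N+d_2\geq g_2$. By \eqref{degN}, this is \eqref{keyI}.

In (II), we first show that $d_1+d_2>2v$. By \eqref{valence}, $f_{1*}f_2^*$ acts as $-v$ on $JX$, and hence on $H^0(X,K_X)$. For the $L^2$ norm of holomorphic $1$-forms we get
\[
\|f_1^*\omega+f_2^*\omega\|^2=(d_1+d_2-2v)\|\omega\|^2 .
\]
If $d_1+d_2\leq2v$, then $f_1^*\omega=-f_2^*\omega$ for all $\omega$. So $f_1$ and $f_2$ have the same composition with the canonical embedding of $X$, which contradicts $\Gamma\neq\Delta$.

By symmetry we may therefore assume $d_1>v$. Put $M=\Nm_{f_1}(N)\otimes L_1$. By \eqref{valence},
\[
f_{1*}E_x\in|M((d_1-v)x)| .
\]
This divisor does not contain $x$, and its degree is $\deg N+d_1+d_2$. Lemma \ref{pole} gives $\deg N+d_1+d_2\geq g$, which is \eqref{keyII}.
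\end{proof}

\section{Examples}

{\bf Gonal maps in odd genus.} A curve of odd genus has a one-parameter family of gonal pencils, and we need its special members. Pencils with special ramification were counted by Harris \cite{Ha}. We only need their existence, for which we include a proof.

\begin{Lem}\label{special}
Let $X$ be a very general curve of odd genus $g\geq3$.

a) For all but finitely many $\lambda\in\C$, some gonal map is branched over $0,1,\infty$ and $\lambda$.

b) Some gonal map has a point of ramification index $3$.

c) If $g\geq5$, some gonal map has two points of ramification index $2$ in one fibre.
\end{Lem}

\begin{proof}
The Brill--Noether locus $W^1_k(X)$ contains a complete irreducible curve (\cite{ACGH}, Chapter V). Let $T$ be its normalization. Since $W^1_{k-1}(X)$ is empty, the line bundles parametrized by $T$ have exactly two sections and no base points. A Poincar\'e bundle then gives a $\PP^1$-bundle $P\to T$ and a morphism
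\[
h:T\times X\to P
\]
over $T$, whose restrictions $h_t$ to the fibres are gonal maps. They have $w=1$, so their branch divisors have degree $b=3g+1$.

There are finitely many covers of given degree and branch locus, and $\Aut(X)$ is finite. So a given branch locus, up to projective equivalence, occurs for finitely many $t$. By Lemma \ref{branch}, each $h_t$ has $3g$ or $3g+1$ branch points. If it has $3g$, the count of transcendence degrees in that lemma shows that their cross-ratios are algebraic over the field of moduli of $X$. This happens for at most countably many $t$.

Hence the general $h_t$ has $3g+1$ distinct branch points, and some cross-ratio of four of them is a non-constant function on a finite cover of $T$. This proves a).

Let $\zeta=-\frac12K_{P/T}$, so that $\zeta^2=0$, and put $\ell=h^*\zeta$. Let $K$ be the pull-back of $K_X$ to $T\times X$. Then $K^2=\ell^2=0$; put $\mu=K\cdot\ell$. The relative ramification divisor $R$ of $h$ has class $K+2\ell$. The relative branch divisor $D=h_*R$ satisfies $D\cdot\zeta=\mu$, so $D\equiv b\zeta+\mu F$, where $F$ is a fibre of $P$. Both $R$ and $D$ are finite and generically \'etale over $T$. Their discriminants have degrees
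\[
R\cdot(R+K)=6\mu,\qquad D\cdot(D-2\zeta)=(2b-2)\mu=6g\mu .
\]
If $\mu=0$, then $D$ is \'etale over $T$. The cross-ratios are then regular functions on a complete curve, hence constant, which we have excluded. So $\mu>0$ and the discriminant of $R$ has a zero. There $h_t$ has a point of index at least $3$, and the index is exactly $3$ by Lemma \ref{branch}. This proves b).

Near such a point we can write $h=z^3-3a(t)z+c(t)$ in local analytic coordinates. The two ramification points are $\pm a^{1/2}$, and their images are $c\mp2a^{3/2}$. The other branch points stay distinct. So the discriminant of $D$ vanishes to three times the order of the discriminant of $R$. The maps in b) thus account for $18\mu$ of its $6g\mu$ zeros. If $g\geq5$ there are other zeros, and these give c).
\end{proof}

{\bf Fibre products.} Let $(X_1,X_2)$ be a very general pair and let $Z$ be the fibre product of two gonal maps $\varphi_1,\varphi_2$. By Proposition \ref{cases}, every component of $Z$ has degree at least $k_2$ over $X_1$. So $Z$ is irreducible. By Lemma \ref{sing}, to finish the proof of Theorem \ref{pair} it is enough to choose the maps so that $\delta(Z)\geq\delta$.

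By \eqref{local}, every common branch point contributes at least $1$ to $\delta(Z)$. Composing $\varphi_2$ with an automorphism of $\PP^1$, we can match any three branch points of $\varphi_2$ with any three of $\varphi_1$.

\medskip
\noindent\emph{Case $\delta=3$.} We match three branch points.

\medskip
\noindent\emph{Case $\delta=4$.} Say $g_1$ is odd. Let $\mathbb F\subset\C$ be the algebraic closure of the field of moduli of $X_1$. The finite set excluded in Lemma \ref{special} a) is stable under $\Aut(\C/\mathbb F)$, so it is contained in $\mathbb F$. Move three branch points of $\varphi_2$ to $0,1,\infty$. Since $X_2$ is not defined over $\mathbb F$, some other branch point $\lambda$ of $\varphi_2$ is not in $\mathbb F$. We choose $\varphi_1$ branched over $0,1,\infty,\lambda$.

\medskip
\noindent\emph{Case $\delta=5$.} We choose both maps as in Lemma \ref{special} b), and we match the two special branch points. This gives a singularity $x^3=y^3$, which contributes $3$. Then we match two more branch points.

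\medskip
\noindent\emph{Case $\delta=6$.} We choose both maps as in Lemma \ref{special} c), and we match the two special branch points. This gives four nodes. Then we match two more branch points.

\medskip
This completes the proof of Theorem \ref{pair}. Some small values are
\[
\begin{array}{c|ccccccc}
(g_1,g_2)&(2,2)&(2,3)&(2,4)&(3,3)&(3,4)&(4,4)&(5,5)\\ \hline
\text{least genus}&6&10&13&17&21&25&43
\end{array}
\]

\medskip
{\bf Correspondences of a curve with itself.} Let $X$ be very general of genus $g\geq3$, let $\varphi$ be a gonal map, and let $Z'=X\times_{\PP^1}X-\Delta$. By Proposition \ref{cases}, every correspondence has degrees at least $k-1=\lceil g/2\rceil$. So $Z'$ is irreducible. By Lemma \ref{sing}, it is enough to choose $\varphi$ so that $\delta(Z')\geq\delta'$.

If $g$ is even, any gonal map will do. If $g=3$, we take a map with a point $p$ of index $3$, and $Z'$ has a node at $(p,p)$. If $g\geq5$ is odd, we take a map with two points $p,q$ of index $2$ in one fibre, and $Z'$ has nodes at $(p,q)$ and $(q,p)$. This completes the proof of Theorem \ref{self}.

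\begin{Rmk}
For $g=4$ the curve $Z'$ has genus $13$ and $d_1=d_2=2$. Both sides of \eqref{keyII} are then equal to $24$.
\end{Rmk}

\end{document}
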